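\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\def\tr{\mathrm{Tr}}
\def\ex{\mathbb{E}}
\def\re{\mathrm{Re}\,}
\def\ii{\mathrm{i}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cI{\mathcal{I}}
\def\bA{\mathbf{A}}
\def\bC{\mathbf{C}}
\def\bG{\mathbf{G}}
\def\bv{\mathbf{v}}

\begin{document}
\title{On the identification of high-dimensional state-space models of arbitrary order.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} A stationary time series of dimension $M$ is observed on $N$ samples, with $M$ and $N$ of the same order. Its dynamics are not assumed to have low rank. An explicit spectral radius $\kappa(x)$ is attached to each level $x$. When $\kappa(x)<1$, a polynomial time estimator finds the exact number of singular values of the true past--future autocovariance matrix that exceed $x$. The order of a state-space model can thus be recovered even when it is proportional to $M$, and a condition of the same kind gives its isolated poles at rate $N^{-1/2}$. Conversely, for Gaussian series and levels exceeded by $o(M)$ singular values, no estimator succeeds when $\kappa(x)>1$. The converse needs an auxiliary condition, which always holds when $M/N$ is below an explicit constant.

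\section{Introduction.}
\subsection{The problem and the results.}

Let $(v_n)_{n\in\mathbb Z}$ be a zero mean stationary sequence of $M$--dimensional vectors, with autocovariances $R_l=\ex(v_{n+l}v_n^*)$ and spectral density $S(\theta)$. Thus $R_l=\int e^{\ii l\theta}S(\theta)$, where $\int$ denotes the average over $\theta\in[0,2\pi]$. For a fixed integer $L$, the autocovariance matrix between the past and the future is the $ML\times ML$ matrix
\begin{equation}
H=(R_{L+j-k})_{1\le j,k\le L}.
\end{equation}
We observe $v_1,\ldots,v_N$ in the regime
\begin{equation}\label{regime}
c_N=\frac{ML}{N}\to c_*\in(0,+\infty).
\end{equation}
We wish to estimate the singular values of $H$, its rank, and the poles of $S$. The rank of $H$ may be proportional to $M$, and the matrices $R_l$ need not commute.

To describe the results, suppose that $v$ is complex Gaussian. Put $\mathbf e_p=(e^{\ii j\theta})_{0\le j<L}$, $\mathbf e_f=e^{\ii L\theta}\mathbf e_p$, and
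\begin{equation}\label{hankel}
g(\theta)=\begin{pmatrix}0&\mathbf e_f\mathbf e_p^*\\ \mathbf e_p\mathbf e_f^*&0\end{pmatrix},\qquad
T=\int g\otimes S=\begin{pmatrix}0&H\\H^*&0\end{pmatrix}.
\end{equation}
Let $x>0$ stay away from the singular values of $H$, and set $K=|x-T|^{-1}$. We define $\kappa(x)$ as the spectral radius of the map $Y\mapsto K\cS(Y)K$, where
\begin{equation}\label{Sgauss}
\cS(Y)=\frac1N\int\Big(g\,\tr_2[(I\otimes S)Y]\,g\Big)\otimes S
\end{equation}
and $\tr_2$ is the partial trace over $\mathbb C^M$. We prove the following results, in which all strict inequalities are understood with a fixed margin.

\begin{itemize}
\item If $\kappa(x)<1$, the number of singular values of $H$ above $x$ is found exactly, with probability tending to one. A singular value lying alone between two such levels is estimated at rate $N^{-1/2}$, and so is each entry of its spectral projector (Theorem \ref{th:count}). In particular, if $S\le bI$, the rank of $H$ is recovered as soon as its non zero singular values exceed $2b\sqrt{c_*}$.
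\item Under the analogous condition along a contour, the poles inside the contour are counted exactly. An isolated pole and each entry of its residue are estimated at rate $N^{-1/2}$, as in fixed dimension (Theorem \ref{th:poles}).
\item If $\kappa(x)>1$ and $o(M)$ singular values exceed $x$, their number cannot be estimated consistently by any method (Theorem \ref{th:converse}). The part of the spectrum below $x$ is arbitrary. This statement needs an auxiliary condition. It is automatic for every $S$ with $aI\le S\le bI$ if $c_*<a^2/(8Lb^2)$, and for a low rank signal in white noise if $c_*\le1$.
\end{itemize}

The first two results do not require Gaussianity. The estimators know nothing about $S$ apart from a few bounds, whereas the converse holds even against a test that is given $S$. At the top of the spectrum, ignoring the coloured background therefore does not move the threshold.

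We do not prove that $\kappa(x)<1$ is necessary when a positive proportion of the singular values exceed $x$, nor that the condition for the poles is necessary. The running time is polynomial in $N$, with an exponent that depends on the margin.

\subsection{Motivation.}

If $v$ is a signal with rational spectrum observed in white noise, then $R_l=\bC\bA^{l-1}\bG$ for $l\ge1$, where $\bA$ has size $P\times P$. The matrix $H$ and its shifted version $H'=(R_{L+1+j-k})_{j,k}$ factor as
\begin{equation}\label{factor}
H=\mathcal O\,\mathcal C,\qquad H'=\mathcal O\bA\,\mathcal C .
\end{equation}
Here $\mathcal O$ stacks $\bC,\bC\bA,\ldots,\bC\bA^{L-1}$ and $\mathcal C=(\bA^{L-1}\bG,\ldots,\bG)$. When both factors have rank $P$, the order $P$ is the rank of $H$, and the poles, that is the eigenvalues of $\bA$, can be read from the pair $(H,H')$. Subspace methods apply these operations to the empirical autocovariances.

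Loubaton and Tieplova \cite{LT} asked how to estimate $P$, $\bA$ and $\bC$ in the regime (\ref{regime}). They regarded the problem as very hard for a general signal, and proposed to treat low rank signals as perturbations of the pure noise model. When $P$ is proportional to $M$, no such reference model is available, and the usual estimates of the poles are biased. Take for instance $L=1$ and a Gaussian series with $R_l=\alpha^{|l|}I$, $0<\alpha<1$. All the poles equal $\alpha$, but a second order expansion shows that the eigenvalues of $\hat R_2\hat R_1^{-1}$ have mean $\alpha(1-c_*)+O(c_*^{3/2})$. We therefore construct new estimators instead of correcting the spectrum of the empirical matrix.

\subsection{On the literature.}

The closest work is that of Tieplova and Loubaton \cite{TL}, who continue \cite{LT} for fixed $P$ and white Gaussian noise. They show that the number of outlying empirical singular values is in general unrelated to $P$, and that empirical canonical correlations give $P$ under explicit conditions. Li, Wang and Yao \cite{LWY} had treated finitely many independent factors with $L=1$. For dynamics of full rank, Bose and Hachem \cite{BH} describe the eigenvalue distribution of empirical autocovariance matrices. Namdari, Aue and Paul \cite{NAP} estimate population spectral distributions when all the coefficients of the process are simultaneously diagonalizable. Finite sample analyses of subspace methods, such as \cite{TP,ZTL}, rest on perturbation bounds in spectral norm, and these bounds do not tend to zero under (\ref{regime}).

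For the covariance matrix $R$ of independent Gaussian vectors, our parameter reduces to $\frac1N\tr R^2(R-x)^{-2}$. This quantity governs outliers \cite{BBP,BY} and Mestre's estimators \cite{Me}. Contiguity below the threshold is known for a spike in white noise \cite{OMH,PWBM}, and we borrow from \cite{PWBM} the second moment method with a conditioned prior. Spectral radii of positive maps also give the spectral thresholds of Gaussian multi-index models \cite{KMP}, in which the background is isotropic and known.

Unbiased estimators of polynomials were used for spectra by Kong and Valiant \cite{KV}, and with logarithmic degree, to reach sharp thresholds, by Hopkins and Steurer \cite{HS}. General methods of bias reduction \cite{KL,CK} give the rate $N^{-1/2}$ when the dimension is small compared with $N$. The jackknife of Section \ref{sec:jack} is classical \cite{SGO}. So are Hoeffding's variance formula \cite{Ho} and the link between unbiasedness and complex Gaussian noise \cite{Ba,St}. We combine them with the theorem of Bandeira, Boedihardjo and van Handel \cite{BBH} and with a Fock space computation in the manner of Lehner \cite{Le}.

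\subsection{Overview of the paper.}

Section \ref{sec:not} defines $\kappa$ for a general process and a general linear function of its autocovariances. Section \ref{sec:jack} shows that a polynomial of the autocovariances has an unbiased estimator whose error is at most the effect of a circular complex Gaussian noise $Z$ on that polynomial. Section \ref{sec:res} proves that if $\kappa(x)<1$, this non Hermitian noise brings no eigenvalue near the line $\re z=x$. The indicator of the half plane $\re z>x$ can then be replaced by a polynomial of degree $O(\log N)$. This gives the singular values and the order in Section \ref{sec:count}, and the poles in Section \ref{sec:poles}. Section \ref{sec:conv} constructs, for $\kappa(x)>1$, a random perturbation of $S$ which creates a singular value above $x$ and cannot be detected.

\section{Notations, assumptions, and useful results.}\label{sec:not}

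The law of $v$ depends on $N$, and this index is omitted. Following \cite{LT}, we call a positive constant nice if it is independent of $M$ and $N$. The letter $C$ denotes such constants, and $\rho<1$ is a nice constant. Inequalities are claimed for $N$ large enough. The spectral, Frobenius and Schatten norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$. We put
$$
\bv_n=(v_n^T,\ldots,v_{n+2L}^T)^T,\qquad \Sigma=\ex(\bv_n\bv_n^*)=(R_{j-k})_{0\le j,k\le 2L}.
$$
The matrices $H$ and $H'$ are submatrices of $\Sigma$, with block columns $0,\ldots,L-1$ and block rows starting at $L$ and $L+1$. For any matrix $X$ of the same size as $\Sigma$, the corresponding submatrices are denoted $H(X)$ and $H'(X)$.

\begin{assumption}\label{A1}
The sequence $v$ is strictly stationary, has finite fourth moments, and $\|\Sigma\|\le C$. Moreover, for each $l\ge0$:

(i) $|\mathrm{Cov}(\bv_0^*B\bv_0,\bv_l^*B'\bv_l)|\le C\rho^l\|B\|_F\|B'\|_F$ for all matrices $B,B'$;

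(ii) the joint law of $(v_n)_{-N\le n\le0}$ and $(v_n)_{l\le n\le l+N}$ is within $N^C\rho^l$, in total variation, of the product of its two marginals.
\end{assumption}

\begin{assumption}\label{A2}
The sequence $v$ is circular complex Gaussian, $\|R_l\|\le C\rho^{|l|}$, and $aI\le S(\theta)\le bI$ for nice constants $a,b$.
\end{assumption}

Assumption \ref{A2} implies Assumption \ref{A1}. Item (i) follows from Wick's formula. Item (ii) follows from the standard bound
\begin{equation}\label{tv}
d_{TV}\big(\mathcal N_c(0,V),\mathcal N_c(0,V')\big)\le C\|V^{-1}\|\,\|V-V'\|_F .
\end{equation}

A linear map $\cT$ from matrices of the size of $\Sigma$ to $D\times D$ matrices is called \emph{admissible} if $D\le CN$, if $\cT(X^*)=\cT(X)^*$, and if $\cT$ is bounded by a nice constant for both $\|\cdot\|$ and $\|\cdot\|_F$. We then set
\begin{equation}\label{Sdef}
T=\cT(\Sigma),\qquad \Xi_n=\cT(\bv_n\bv_n^*)-T,\qquad \cS(Y)=\frac1N\sum_{l\in\mathbb Z}\ex(\Xi_0Y\Xi_l).
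\end{equation}

\begin{lemma}\label{le:S}
Under Assumption \ref{A1}, the matrix $\Delta=\frac1n(\Xi_1+\cdots+\Xi_n)$ satisfies
\begin{equation}\label{seg}
\ex|\tr\,\Delta Y|^2\le\frac Cn\|Y\|_F^2,\qquad
\Big\|\frac nN\ex(\Delta Y\Delta)-\cS(Y)\Big\|_F\le\frac Cn\|Y\|_F .
\end{equation}
The map $\cS$ is self-adjoint for the Frobenius product, preserves positivity, and
\begin{equation}\label{flat}
\|\cS(Y)\|\le\frac CN\|Y\|_1\le\frac C{\sqrt N}\|Y\|_F .
\end{equation}
\end{lemma}
{\bf Proof.} The first bound is obtained by summing (i) over the lags. By (i) again, the $D^2\times D^2$ matrix with entries $\ex[(\Xi_0)_{ij}(\Xi_l)_{kh}]$, indexed by $(i,j)$ and $(k,h)$, has spectral norm at most $C\rho^{|l|}$. Its Frobenius norm is thus at most $CD\rho^{|l|}$. The matrix of the map $Y\mapsto\ex(\Xi_0Y\Xi_l)$ has the same entries in a different order, so this map has norm at most $CN\rho^{|l|}$. Since $n\ex(\Delta Y\Delta)=\sum_{|l|<n}(1-|l|/n)\ex(\Xi_0Y\Xi_l)$, the second bound follows.

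The map $Y\mapsto\frac nN\ex(\Delta Y\Delta)$ is self-adjoint and preserves positivity. For unit vectors $w_1,\ldots,w_4$, the first bound gives $|\ex(w_1^*\Delta w_2\,w_3^*\Delta w_4)|\le C/n$. By the singular value decomposition of $Y$, this map satisfies (\ref{flat}). It remains to let $n\to\infty$. $\blacksquare$

\begin{definition}
For real $x$ outside the spectrum of $T$, put $K=|x-T|^{-1}$ and
$$
\cF(Y)=K^{1/2}\cS(K^{1/2}YK^{1/2})K^{1/2}.
$$
The norm of $\cF$ for $\|\cdot\|_F$ is denoted $\kappa(x)$. For $0<\delta<1$, the level $x$ is $\delta$-stable if $\|K\|\le1/\delta$ and $\kappa(x)\le1-\delta$ for all large $N$.
\end{definition}

Levels are fixed real numbers throughout. The map $\cF$ is self-adjoint and similar to $Y\mapsto K\cS(Y)K$, so $\kappa(x)$ is the spectral radius of the latter. By the Perron--Frobenius theorem for cones, the norms of $\cF$ and $\cS$ are eigenvalues, with non negative eigenvectors. Taking the trace in the eigenvalue equation of $\cS$ gives
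\begin{equation}\label{crude}
\kappa(x)\le\|K\|^2\,\|\cS(I)\| .
\end{equation}

The main admissible maps are the \emph{pencils} $\cT(X)=\sum_{j,k}g_{jk}\otimes X_{jk}$. Here the $X_{jk}$ are the $M\times M$ blocks of $X$, and the $g_{jk}=g_{kj}^*$ are fixed $d\times d$ matrices. With the symbol $g(\theta)=\sum g_{jk}e^{\ii(j-k)\theta}$ we have $T=\int g\otimes S$. Under Assumption \ref{A2}, Wick's formula gives
$$
\ex(\Xi_0Y\Xi_l)=\sum_{j,k,j',k'}\Big(g_{jk}\tr_2[(I\otimes R_{l+j'-k})Y]\,g_{j'k'}\Big)\otimes R_{j-k'-l}.
$$
Summing over $l$ proves (\ref{Sgauss}) for every pencil. In particular,
\begin{equation}\label{SI}
\|\cS(I)\|\le b^2\,\frac MN\,\Big\|\int g^2\Big\| .
\end{equation}

The \emph{Hankel pencil} has off-diagonal blocks $H(X)$ and $H(X^*)^*$, and zero diagonal blocks. Its symbol is (\ref{hankel}), and $\int g^2=LI$. The symbol
$$
g_r=g-r\,\mathrm{diag}(\mathbf e_f\mathbf e_f^*,\mathbf e_p\mathbf e_p^*),\qquad 0<r<1,
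$$
is also of interest. For it, the number of positive eigenvalues of $T$ is the number of canonical correlations between the past and the future that exceed $r$.

We finally state two known results.

\begin{proposition}[{\cite[Theorem 2.1 and Section 2.1]{BBH}}]\label{pr:bbh}
Let $B_0,B_1,\ldots$ be finitely many Hermitian $D\times D$ matrices. Let $X=B_0+\sum_{i\ge1}\eta_iB_i$, with $\eta_i$ independent real standard Gaussian variables, and $X_{\rm free}=B_0\otimes1+\sum_{i\ge1}B_i\otimes s_i$, with $s_i$ free standard semicircular variables. Put
$$
\sigma^2=\Big\|\sum_{i\ge1}B_i^2\Big\|,\qquad \omega^2=\sup_{\|Y\|_F\le1}\sum_{i\ge1}|\tr\,B_iY|^2 .
$$
With probability at least $1-e^{-t^2}$, every eigenvalue of $X$ is within $C(\sqrt{\omega\sigma}(\log D)^{3/4}+\omega t)$ of the spectrum of $X_{\rm free}$, where $C$ is universal. Moreover $\|X_{\rm free}\|\le\|B_0\|+2\sigma$.
\end{proposition}

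\begin{proposition}[Bernstein--Walsh \cite{Wa}]\label{pr:bw}
Let $f$ be holomorphic near a finite union of disjoint closed rectangles. There exist $\epsilon>0$ and polynomials $\pi_m$ of degree at most $m$ such that $|f-\pi_m|\le Ce^{-\epsilon m}$ on this union.
\end{proposition}

The polynomials $\pi_m$ are uniformly bounded on a disc. Cauchy's estimates therefore give, for every square matrix $X$,
\begin{equation}\label{growth}
\|\pi_m(X)\|\le C^m(2+\|X\|)^m .
\end{equation}

\section{Use of the jackknife.}\label{sec:jack}

Assumption \ref{A1} is in force in Sections \ref{sec:jack} to \ref{sec:poles}. We fix $\delta\in(0,1)$, take an integer $m=O(\log N)$ to be chosen later, and put $J=\lceil2/\delta\rceil m$. We select in $\{1,\ldots,N\}$ $J$ segments of length $n+2L$, separated by gaps of length at least $\log^2N$, with $nJ/N\to1$. Let $\hat\Sigma_j$ be the average of the $n$ matrices $\bv_i\bv_i^*$ available in segment $j$.

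By item (ii), the joint law of the $\hat\Sigma_j$ is within $JN^C\rho^{\log^2N}=o(1)$ of a product law. Our theorems are statements in probability, so \emph{we may and do assume that the $\hat\Sigma_j$ are independent.}

Let $p(X)$ be a holomorphic polynomial of degree at most $m$ in the entries of $X$. We estimate $p(\Sigma)$ by
\begin{equation}\label{jack}
\hat p=\sum_{k=1}^m\frac{(-1)^{m-k}k^m}{k!\,(m-k)!}\;\binom Jk^{-1}\sum_{\mathcal A\subset\{1,\ldots,J\},\ |\mathcal A|=k}p\Big(\frac1k\sum_{j\in\mathcal A}\hat\Sigma_j\Big).
\end{equation}
This needs at most $2^J=N^{O(1)}$ evaluations of $p$.

Diagonalizing the covariance of $\hat\Sigma_1$ in the real space of Hermitian matrices, we write $\hat\Sigma_1-\Sigma=\sqrt{J-m}\sum_i\eta_iA_i$. The $A_i$ are deterministic Hermitian matrices and the $\eta_i$ are real orthonormal random variables. We define
\begin{equation}
Z=\sum_i\zeta_iA_i ,
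\end{equation}
where the $\zeta_i$ are independent standard \emph{circular complex} Gaussian variables. This non Hermitian matrix appears only in the analysis. By (\ref{seg}) with $\cT$ the identity,
\begin{equation}\label{cov}
\sum_i|\tr\,A_iY|^2\le\frac CN\|Y\|_F^2 .
\end{equation}
As in the proof of (\ref{flat}), this implies $\|\sum A_i^2\|\le C$. Proposition \ref{pr:bbh}, applied to the Hermitian and anti-Hermitian parts of $Z$, then gives
\begin{equation}\label{normZ}
\mathbb P(\|Z\|>Ct)\le2e^{-Nt^2},\qquad t\ge1 .
\end{equation}

\begin{proposition}\label{pr:transfer}
We have $\ex\hat p=p(\Sigma)$ and $\ex|\hat p-p(\Sigma)|^2\le\ex|p(\Sigma+Z)-p(\Sigma)|^2$.
\end{proposition}
{\bf Proof.} Consider any law of $\hat\Sigma_1$ with finite support, and let $\Sigma'$ be its mean. The expectation of $p$ at an average of $k$ independent copies is a polynomial in $1/k$ of degree at most $m-1$, with constant term $p(\Sigma')$. The sum $\sum_{k=1}^m\frac{(-1)^{m-k}k^{m-i}}{k!(m-k)!}$ equals $1$ for $i=0$ and vanishes for $1\le i<m$. Hence $\hat p$ has expectation $p(\Sigma')$. By Taylor's formula, the same is true of
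\begin{equation}\label{hoeff}
\sum_{k=0}^m\frac{(J-k)!}{J!}\sum_{j_1<\cdots<j_k}p^{(k)}(\Sigma)[\hat\Sigma_{j_1}-\Sigma,\ldots,\hat\Sigma_{j_k}-\Sigma].
\end{equation}
A symmetric function is determined by its expectations under i.i.d. laws with finite support \cite{Ha}. So $\hat p$ is identically equal to (\ref{hoeff}).

Under the true law, the terms of (\ref{hoeff}) are orthogonal, and those with $k\ge1$ are centered. Put $a_k=\sum_{i_1,\ldots,i_k}|p^{(k)}(\Sigma)[A_{i_1},\ldots,A_{i_k}]|^2$. Then
$$
\ex|\hat p-p(\Sigma)|^2=\sum_{k=1}^m\frac{(J-m)^k(J-k)!}{J!}\,\frac{a_k}{k!}\le\sum_{k=1}^m\frac{a_k}{k!}.
$$
By the orthogonality of the monomials in the $\zeta_i$, the last sum equals $\ex|p(\Sigma+Z)-p(\Sigma)|^2$. $\blacksquare$\\

We use this result in the following form, where $\nabla$ is the holomorphic gradient.

\begin{lemma}\label{le:approx}
Let $F$ be holomorphic on an open set $\mathcal U$ containing $\Sigma$. Let $p$ have degree at most $m$, with $|p-F|\le N^{-2}$ on $\mathcal U$ and $|p(X)|\le N^C(2+\|X\|)^m$ everywhere. Suppose that with probability at least $1-e^{-N/C}$, the set $\mathcal U$ contains the spectral norm ball of radius $1/C$ around $\Sigma+Z$, and $\|\nabla F(\Sigma+Z)\|_F\le\Lambda$. Then
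$$
\ex|\hat p-F(\Sigma)|^2\le C\Lambda^2N^{-1}+CN^{-4}.
$$
\end{lemma}
{\bf Proof.} The Poincar\'e--Nash inequality and (\ref{cov}) give
$$
\ex|p(\Sigma+Z)-p(\Sigma)|^2\le\frac CN\,\ex\|\nabla p(\Sigma+Z)\|_F^2 .
$$
On the event of the statement, Cauchy's estimate for $p-F$ yields $\|\nabla p(\Sigma+Z)\|_F\le\Lambda+CN^{-2}$. On its complement we use $\|\nabla p(X)\|_F\le N^C(3+\|X\|)^m$. By (\ref{normZ}) and the Schwarz inequality, the complement contributes at most $N^Ce^{-N/C}$. We conclude with Proposition \ref{pr:transfer} and $|p(\Sigma)-F(\Sigma)|\le N^{-2}$. $\blacksquare$

\section{No eigenvalues near a stable level.}\label{sec:res}

\begin{proposition}\label{pr:res}
Let $\cT$ be admissible and let $x$ be $\delta$-stable. There is a nice constant $C_0$, independent of the choice of $m$, such that with probability at least $1-e^{-N/C_0}$ we have $\|\Sigma\|+\|Z\|\le C_0$ and
$$
\big\|(z-\cT(\Sigma+sZ))^{-1}\big\|\le C_0\qquad\text{for all }s\in[0,1]\text{ and all }z\text{ with }\re z=x .
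$$
\end{proposition}
{\bf Proof.} Put $B_i=\cT(A_i)$ and $\tilde\cS(Y)=\sum B_iYB_i$. Define $\tilde\cF$ from $\tilde\cS$ as $\cF$ is defined from $\cS$. By (\ref{seg}), $\tilde\cS=\frac J{J-m}\cS+o(1)$ in the norm of operators on the Frobenius space. Since $\frac J{J-m}\le(1-\delta/2)^{-1}$, the norm $\tilde\kappa$ of $\tilde\cF$ is at most $1-\delta/3$. The $B_i$ satisfy (\ref{cov}), and therefore $\tilde\cS$ satisfies (\ref{flat}).

We first study the free model, in which the $\zeta_i$ are replaced by free circular variables. On the full Fock space these can be written $\ell_i+\tilde\ell_i^*$, where all the $\ell_i$ and $\tilde\ell_i$ are isometries with mutually orthogonal ranges. For $\re z=x$, put $G=(z-T)^{-1}$ and
$$
\mathsf X=\sum_iGB_i\otimes\ell_i,\qquad \mathsf Y=\sum_iGB_i\otimes\tilde\ell_i^* .
$$
As $\mathsf Y\mathsf X=0$, we have the factorization
\begin{equation}\label{fock}
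(z-T)\otimes1-s\sum_iB_i\otimes(\ell_i+\tilde\ell_i^*)=(G^{-1}\otimes1)(1-s\mathsf Y)(1-s\mathsf X).
\end{equation}
Moreover $\mathsf X^{*k}\mathsf X^k=\Psi_1^k(I)\otimes1$ and $\mathsf Y^k\mathsf Y^{*k}=\Psi_2^k(I)\otimes1$, where
$$
\Psi_1(Y)=\tilde\cS(G^*YG),\qquad\Psi_2(Y)=G\tilde\cS(Y)G^* .
$$
Since $|z-\lambda|\ge|x-\lambda|$ for real $\lambda$, we can write $G=K^{1/2}VK^{1/2}$ with $\|V\|\le1$. In $\Psi_1^k(I)$ and $\Psi_2^k(I)$, the $k-1$ innermost maps $\tilde\cS$ then combine with the factors $K^{1/2}$ into maps $\tilde\cF$. These are separated by conjugations by $V$ or $V^*$, which do not increase the Frobenius norm. We bound the outermost $\tilde\cS$ by (\ref{flat}) and obtain
$$
\|\mathsf X^k\|^2+\|\mathsf Y^k\|^2\le\frac C{\sqrt N}\,\tilde\kappa^{k-1}\|I\|_F\le C(1-\delta/3)^{k}.
$$
The Neumann series of $1-s\mathsf X$ and $1-s\mathsf Y$ thus converge. The operator (\ref{fock}) has an inverse bounded by a nice constant $C_1$, uniformly in $s$ and $z$.

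We now fix $(s,z)$ and apply Proposition \ref{pr:bbh} to the Hermitian matrix whose off-diagonal blocks are $z-\cT(\Sigma+sZ)$ and its adjoint. For this matrix $\sigma\le C$ and $\omega\le C/\sqrt N$, and the spectrum of the free model avoids $(-1/C_1,1/C_1)$. Take $t=\epsilon\sqrt N$ with $\epsilon$ small. With probability at least $1-e^{-\epsilon^2N}$, the smallest singular value of $z-\cT(\Sigma+sZ)$ is at least $1/(2C_1)$.

On the event $\|Z\|\le C$ given by (\ref{normZ}), this singular value is Lipschitz in $(s,z)$, and it exceeds $1$ when $|z|$ is larger than a nice constant. A union bound over a net of bounded size completes the proof. $\blacksquare$

\section{Estimation of the singular values and of the order.}\label{sec:count}

\begin{theorem}\label{th:count}
Suppose that Assumption \ref{A1} holds, that $\cT$ is admissible, and that the levels $x<x'$ are $\delta$-stable. Let $k$ be the number of eigenvalues of $T$ in $(x,x')$. Let $\phi$ be a fixed entire function, $f=\phi\mathbf 1_{(x,x')}$, and let $w,w'$ be deterministic unit vectors. There are estimators, computable with $N^{O(1)}$ arithmetic operations, such that
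$$
\mathbb P(\hat k=k)\to1,\qquad
\hat F_1=\tr f(T)+O_P\Big(\sqrt{\tfrac{k+1}N}\Big),\qquad
\hat F_2=w^*f(T)w'+O_P\big(N^{-1/2}\big).
$$
They depend on the law of $v$ only through $\delta$ and the constants of Assumption \ref{A1}. The conclusions are uniform over all the laws that satisfy the hypotheses with these constants.
\end{theorem}
{\bf Proof.} Take $C_0$ valid for both levels. Let $\mathcal U$ be the open set of the matrices $X$ such that $\|X\|<2C_0$ and such that the supremum of $\|(z-\cT(X))^{-1}\|$ on the lines $\re z=x$ and $\re z=x'$ is less than $2C_0$. For $X\in\mathcal U$, this resolvent is bounded by $4C_0$ on two disjoint vertical strips of fixed width around these lines.

Removing the strips from a large fixed square leaves three disjoint rectangles. For every $X\in\mathcal U$, they contain the spectrum of $\cT(X)$, and the resolvent is bounded by a nice constant on their boundaries. We extend $f$ by $\phi$ near the middle rectangle and by $0$ near the other two. The functions
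$$
F_1(X)=\tr f(\cT(X)),\qquad F_2(X)=w^*f(\cT(X))w'
$$
are then holomorphic on $\mathcal U$. Define $p_1$ and $p_2$ by replacing $f$ with the polynomial $\pi_m$ of Proposition \ref{pr:bw}. Cauchy's formula gives $|p_i-F_i|\le CNe^{-\epsilon m}$ on $\mathcal U$, and we choose $m=O(\log N)$ so that this is at most $N^{-2}$. The growth condition of Lemma \ref{le:approx} follows from (\ref{growth}). We put $\hat F_i=\hat p_i$.

On the event of Proposition \ref{pr:res}, $\mathcal U$ contains a ball of radius $1/C$ around $X=\Sigma+Z$. No eigenvalue of $\cT(\Sigma+sZ)$ crosses the two lines as $s$ goes from $0$ to $1$. Hence $\cT(X)$ has exactly $k$ eigenvalues in the middle rectangle. The derivative of $F_1$ in a direction $\dot X$ is $\tr[f'(\cT(X))\cT(\dot X)]$, and $f'(\cT(X))$ has bounded norm and rank at most $k$. So $\|\nabla F_1(X)\|_F\le C\sqrt k$. Differentiating Cauchy's formula gives $\|\nabla F_2(X)\|_F\le C$. Lemma \ref{le:approx} yields the two rates.

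For $\phi=1$ we have $F_1(\Sigma)=k$ and $\nabla F_1=0$. The mean square error is then $O(N^{-4})$, and we take for $\hat k$ the integer nearest to $\re\hat p_1$. $\blacksquare$\\

By (\ref{flat}) and (\ref{crude}), every large enough level is stable. A single stable level $x$ is thus sufficient to count the eigenvalues above $x$. For the Hankel pencil and $0<x<x'$, the case $k=1$ gives an isolated singular value of $H$, with $\phi(z)=z$. With $\phi=1$, it gives the entries of the projectors on its singular vectors.

\begin{corollary}\label{co:order}
Under Assumption \ref{A2}, suppose that the non zero singular values of $H$ are at least $\sigma_0$, a known constant with $\sigma_0>2b\sqrt{c_*}$. Then the rank of $H$, whatever its size, is found with probability tending to one.
\end{corollary}
{\bf Proof.} For the Hankel pencil, (\ref{crude}) and (\ref{SI}) give $\kappa(\sigma_0/2)\le4b^2c_N/\sigma_0^2$. $\blacksquare$

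\section{Estimation of the poles.}\label{sec:poles}

We now suppose that (\ref{factor}) holds and that $H$ has rank $P$. Let $\Phi$ and $\tilde\Phi$ be known $ML\times P$ matrices with orthonormal columns. If $P=ML$ we take the identity, and Corollary \ref{co:poles} explains how to choose them in general. We put
$$
E_z(X)=\Phi^*\big(zH(X)-H'(X)\big)\tilde\Phi,\qquad
\cT_z(X)=\begin{pmatrix}0&E_z(X)\\E_z(X^*)^*&0\end{pmatrix}.
$$
The maps $\cT_z$ are admissible, uniformly for $z$ bounded, and
\begin{equation}\label{Ez}
E_z(\Sigma)=(\Phi^*\mathcal O)(z-\bA)(\mathcal C\tilde\Phi).
\end{equation}
Let $\Omega$ be a fixed bounded domain with piecewise smooth boundary $\gamma$. We denote by $\lambda_1,\ldots,\lambda_k$ the eigenvalues of $\bA$ in $\Omega$, and by $\Pi_\Omega$ the associated spectral projector. If $k=1$, then $\bC\Pi_\Omega\bG$ is the residue of $\bC(z-\bA)^{-1}\bG$ at $\lambda_1$.

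\begin{theorem}\label{th:poles}
Suppose that Assumption \ref{A1} holds and that the level $0$ is $\delta$-stable for $\cT_z$, uniformly in $z\in\gamma$. Let $\phi$ be a fixed entire function and let $w,w'$ be deterministic unit vectors of $\mathbb C^M$. There are estimators, computable with $N^{O(1)}$ operations, such that
$$
\mathbb P(\hat k=k)\to1,\qquad
\hat F_1=\sum_{j=1}^k\phi(\lambda_j)+O_P\Big(\sqrt{\tfrac{k+1}N}\Big),\qquad
\hat F_2=w^*\bC\Pi_\Omega\bG w'+O_P\big(N^{-1/2}\big),
$$
with the same uniformity as in Theorem \ref{th:count}, and uniformly in $\Phi,\tilde\Phi$.
\end{theorem}
{\bf Proof.} We place $w$ in the first block of $\mathbb C^{ML}$ and $w'$ in the last one, and we define
\begin{align*}
F_1(X)&=\frac1{2\pi\ii}\oint_\gamma\phi(z)\,\tr\big[E_z(X)^{-1}\Phi^*H(X)\tilde\Phi\big]\,dz,\\
F_2(X)&=\frac1{2\pi\ii}\oint_\gamma w^*H(X)\tilde\Phi\,E_z(X)^{-1}\Phi^*H(X)w'\,dz .
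\end{align*}
Stability implies that the three factors of (\ref{Ez}) are invertible on $\gamma$. At $X=\Sigma$, the integrands are therefore $\phi(z)\tr(z-\bA)^{-1}$ and $w^*\mathcal O(z-\bA)^{-1}\mathcal Cw'$. So $F_1(\Sigma)$ and $F_2(\Sigma)$ are the quantities to be estimated.

We apply Proposition \ref{pr:res} at the points of a finite net of $\gamma$. Since $\cT_z$ is Lipschitz in $z$, its conclusion holds for all $z\in\gamma$ at once, after increasing $C_0$. Let $\mathcal U$ be the set of the $X$ such that $\|X\|<2C_0$ and such that the supremum of $\|(\ii y-\cT_z(X))^{-1}\|$ over $y\in\mathbb R$ and $z\in\gamma$ is less than $2C_0$. As before, the spectra of these matrices $\cT_z(X)$ lie in two fixed rectangles, one on each side of the imaginary axis, with bounded resolvents on the boundaries.

Let $\pi_m$ approximate $\lambda\mapsto1/\lambda$ on these rectangles. The lower left block of $\cT_z(X)^{-1}$ is $E_z(X)^{-1}$. In $F_1$ and $F_2$ we replace it by the same block of $\pi_{m-2}(\cT_z(X))$. For a suitable $m=O(\log N)$, this gives polynomials $p_1,p_2$ that satisfy the approximation and growth conditions of Lemma \ref{le:approx}. This remains true if the integrals are replaced by Riemann sums with $N^{O(1)}$ points.

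It remains to bound the gradients at $X=\Sigma+Z$ on the event of Proposition \ref{pr:res}. Direct differentiation gives $\|\nabla F_2(X)\|_F\le C$. The trace in $F_1$ is $\partial_z\log\det E_z(X)$. After an integration by parts, the derivative of $F_1$ in a direction $\dot X$ is thus
$$
-\frac1{2\pi\ii}\oint_\gamma\phi'(z)\,\tr\big[E_z(X)^{-1}E_z(\dot X)\big]\,dz .
$$
The polynomial $z\mapsto\det E_z(\Sigma+sZ)$ does not vanish on $\gamma$ for $s\in[0,1]$. Hence $\det E_z(X)$ has $k$ zeros in $\Omega$. By the Weierstrass canonical form of a regular pencil, the matrices $\oint\phi'(z)E_z(X)^{-1}dz$ and $\oint z\phi'(z)E_z(X)^{-1}dz$ have rank at most $k$. They have bounded norm, so $\|\nabla F_1(X)\|_F\le C\sqrt k$. This gradient vanishes if $\phi=1$. We conclude as in Theorem \ref{th:count}. $\blacksquare$\\

Let $H=\Theta\Gamma\tilde\Theta^*$ be the reduced singular value decomposition, and take the realization in which $\mathcal O=\Theta\Gamma^{1/2}$.

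\begin{corollary}\label{co:poles}
Under Assumption \ref{A2}, suppose that $\Gamma\ge\delta I$ and that $\|(z-\bA)^{-1}\|\le1/\delta$ on $\gamma$. There is $c_0>0$, depending only on $b,L,\delta,\gamma$, such that for $c_*<c_0$ the conclusions of Theorem \ref{th:poles} hold without knowledge of $P$, $\Phi$ or $\tilde\Phi$.
\end{corollary}
{\bf Proof.} We split the sample into two halves separated by a gap of length $\log^2N$, and treat them as independent. The first half gives $P$ by Corollary \ref{co:order}. It also gives the empirical version $\hat H$ of $H$. The usual net argument for Gaussian quadratic forms shows that $\|\hat H-H\|\le C(b,L)\sqrt{c_N}\le\delta/4$ with probability tending to one.

Let $\Phi$ and $\tilde\Phi$ contain the $P$ leading left and right singular vectors of $\hat H$. Then $\|(I-\Phi\Phi^*)H\|\le2\|\hat H-H\|\le\delta/2$, so $\|(I-\Phi\Phi^*)\Theta\|\le1/2$. The same holds for $\tilde\Phi$ and $\tilde\Theta$. By (\ref{Ez}), $\|E_z(\Sigma)^{-1}\|\le\frac43\delta^{-2}$ on $\gamma$. The map $\cT_z$ is a compression of a pencil, so (\ref{crude}) and (\ref{SI}) bound its parameter $\kappa(0)$ by $C(b,L,\delta,\gamma)c_N$. For $c_0$ small enough, Theorem \ref{th:poles} applies to the second half, conditionally on the first. $\blacksquare$

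\section{Optimality of the condition $\kappa<1$.}\label{sec:conv}

In this section Assumption \ref{A2} holds, $\cT$ is a pencil with $d\times d$ symbol $g$, and $D=dM$. We consider a level $x$ with $\|K\|\le1/\delta$.

We give the $D\times D$ matrices the product $\langle Y,Y'\rangle=\frac1N\tr\,Y^*Y'$. We give the space $\mathcal H$ of square integrable $d\times d$ matrix functions of $\theta$ the product $\langle h,h'\rangle=\int\tr\,h^*h'$, with norm $\|\cdot\|_{\mathcal H}$. Define
$$
\cJ(Y)(\theta)=\frac1N\tr_2\big[(I\otimes S(\theta))K^{1/2}YK^{1/2}\big],\qquad \mathcal M(h)=ghg .
$$
Then $\cJ^*(h)=K^{1/2}\big(\int h\otimes S\big)K^{1/2}$, and (\ref{Sgauss}) reads
\begin{equation}\label{JMJ}
\cF=\cJ^*\mathcal M\cJ .
\end{equation}
We have $\|\cJ^*(h)\|\le C\|h\|_{\mathcal H}$. The function $\cJ(Y)$ and its derivative in $\theta$ are bounded by $C\|Y\|_1/N$. The function $\beta=\cJ(I)$ satisfies $C^{-1}I\le\beta\le CI$. The auxiliary condition involves
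$$
\chi(x)=\sup_\theta\big\|\beta(\theta)^{1/2}g(\theta)\beta(\theta)^{1/2}\big\| .
$$

\begin{theorem}\label{th:converse}
Suppose that $T$ has $k=o(M)$ eigenvalues above $x$, and that
\begin{equation}\label{super}
\kappa(x)\ge(1+\delta)\max(1,\chi(x)).
\end{equation}
There is a random spectral density $S'$ with the following properties.

1. Every value of $S'$ satisfies Assumption \ref{A2} with fixed constants. The matrix $S'(\theta)-S(\theta)$ has rank at most $d$, and $S'$ is rational if $S$ is.

2. The matrix $T'=\int g\otimes S'$ has at least $k+1$ eigenvalues above $x$, and none within $1/C$ of $x$.

3. The law of $(v_1,\ldots,v_N)$, averaged over $S'$, is contiguous to its law under $S$.
\end{theorem}

Thus an estimator that returns $k$ with probability tending to one under $S$ does the same along a sequence of densities $S'$, for which this answer is wrong. For the same reason, the $(k+1)$-th largest eigenvalue cannot be estimated consistently.

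\begin{remark}\label{re:cont}\rm
Consider two densities with $\sup_\theta\|S'-S\|_F=o(\sqrt M)$, and suppose that $x$ stays away from the spectra of $T$ and $T'$. Lipschitz functions of Hermitian matrices are Lipschitz for the Frobenius norm, so the two maps $\cJ$ differ by $o(1)$. Hence $\kappa$ and $\chi$ agree up to $o(1)$. In particular, the alternatives of Theorem \ref{th:converse} have asymptotically the same $\kappa$ as $S$. If this common value were below $1$, Theorem \ref{th:count} would distinguish them from $S$.
\end{remark}

\begin{remark}\rm
For the Hankel pencil, condition (\ref{super}) reduces to $\liminf\kappa>1$ in the two cases announced in the introduction.

Put $\bar\beta=\frac1N\tr_2K$, so that $a\bar\beta\le\beta\le b\bar\beta$. The non negative trigonometric polynomial $\tr(\bar\beta g)^2$ has degree less than $4L$, so it is at most $4L$ times its mean. Testing $\cF$ on the identity gives $\int\tr(\beta g)^2\le2c_N\kappa$. Therefore $\chi^2\le8L(b/a)^2c_N\kappa$, and $\chi\le\sqrt\kappa$ if $c_*<a^2/(8Lb^2)$.

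If $S=R$ is constant, then $I\otimes R$ is a positive definite eigenvector of $\cF$, and
$$
\kappa=\frac{c_N}{x^2}\,\frac1M\tr R^2,\qquad\chi=\frac{c_N}x\,\frac1M\tr R\le\sqrt{c_N\kappa}.
$$
By Remark \ref{re:cont}, a signal of rank $o(M)$ with bounded spectral density changes these values by $o(1)$. In the model of \cite{LT,TL} with $c_*\le1$, the exact threshold for the singular values of $H$ is thus $(c_N\frac1M\tr R^2)^{1/2}$.

For the symbol $g_r$ at level $0$ and constant $S$, one finds likewise $\kappa=c_N(1+r^{-2})$ and $\chi=c_N(1+r^{-1})<\kappa$. For $c_*<1/2$ the threshold is $r^2=c_*/(1-c_*)$. This is the value at which outliers appear for canonical correlations of independent samples \cite{BHPZ}.
\end{remark}

The rest of the section proves Theorem \ref{th:converse}.

\subsection{Construction of the alternative.}

Let $\xi$ be a standard circular Gaussian vector of $\mathbb C^D$. We shall impose on $\xi$ a bounded number of conditions, each of probability tending to one, and call $\xi$ \emph{typical} if they all hold. The first one is $\|\xi\|^2\le2D$. Most of the others come from the following fact. For deterministic $B$ of bounded norm, $\frac1N\xi^*B\xi$ has mean $\frac1N\tr B$ and variance $O(1/N)$. Together with the Lipschitz bound in $\theta$, this also shows that $\cJ(B\xi\xi^*)-\cJ(B)\to0$ in probability, uniformly in $\theta$.

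Let $U$ be the $M\times d$ matrix whose columns are the $d$ blocks of $K^{1/2}\xi/\sqrt N$. For $t$ such that $1+\delta/8\le t\kappa\le1+\delta/4$, we define
\begin{equation}
S_\xi=S+t\,SUg^TU^*S,\qquad T_\xi=\int g\otimes S_\xi=T+tB_\xi .
\end{equation}
By (\ref{super}), there is a nice constant $\tau\in(1/2,1)$ such that
\begin{equation}\label{tau}
t^2\kappa\le\tau,\qquad t\chi\le\tau .
\end{equation}
If $U'$ is built in the same way from a vector $\xi'$, a comparison of entries shows that
\begin{equation}\label{overlap}
(U'^*SU)^T=\cJ(\xi\xi'^*).
\end{equation}
The non zero eigenvalues of $\Delta_\xi=S^{-1/2}S_\xi S^{-1/2}-I$ are thus those of $t\cJ(\xi\xi^*)g$. For typical $\xi$ we get $\|\Delta_\xi(\theta)\|\le\tau+o(1)$, uniformly in $\theta$. The Fourier coefficients of $S_\xi$ are $O((1+|l|)\rho^{|l|})$. So $S_\xi$ satisfies item 1.

We turn to item 2. Let $Y\ge0$ satisfy $\cF(Y)=\kappa Y$ and $\langle Y,Y\rangle=1$. By (\ref{flat}), $\|Y\|\le C$. Put $\varphi=K^{1/2}Y\xi/\sqrt N$ and $h=\cJ(Y\xi\xi^*)$. Expanding in blocks as in (\ref{overlap}), we obtain for typical $\xi$
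$$
\varphi^*B_\xi\varphi=\langle h,\mathcal Mh\rangle=\langle Y,\cF(Y)\rangle+o(1)=\kappa+o(1).
$$
Also $\varphi^*(x-T)\varphi\le\varphi^*K^{-1}\varphi=1+o(1)$. Hence $\varphi^*(T_\xi-x)\varphi\ge\delta/10$.

Let $\Pi$ be the spectral projector of $T$ on $(x,+\infty)$. For deterministic $B$ of bounded norm, $\frac1N\ex\|\Pi B\xi\|^2\le Ck/N\to0$. The matrix $B_\xi$ is an integral of finite sums of matrices $\frac1NB\xi\xi^*B'$ with $B,B'$ bounded. So $\|\Pi\varphi\|+\|\Pi B_\xi\|=o(1)$ for typical $\xi$. For $w$ in the range of $\Pi$ and $\alpha\in\mathbb C$, we deduce
$$
(w+\alpha\varphi)^*(T_\xi-x)(w+\alpha\varphi)\ge\frac\delta{20}\big(\|w\|^2+|\alpha|^2\big).
$$
Therefore $T_\xi$ has at least $k+1$ eigenvalues above $x$.

We now choose $t$ so that no eigenvalue is close to $x$. The matrix $W=(x-T)^{-1}B_\xi$ satisfies $\|W\|_1\le C$. The entire function $t\mapsto\det(I-tW)$ equals $1$ at $0$ and is bounded by $e^{C|t|}$. The allowed interval for $t$ is bounded and has length at least $1/C$. By Montel's theorem, the maximum modulus of this function on the interval is at least $1/C$. The function is Lipschitz there, so the same holds on a deterministic grid of bounded size. We fix a point $t$ of the grid at which this lower bound holds with probability at least $1/C$. On that event,
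$$
\|(I-tW)^{-1}\|\le\frac{e^{t\|W\|_1}}{|\det(I-tW)|}\le C,
$$
and thus $\|(x-T_\xi)^{-1}\|\le C$. We define $S'=S_\xi$, where $\xi$ is conditioned on this event and on being typical. Items 1 and 2 hold.

\subsection{Reduction to a second moment.}

Let $N'=N+\lceil\log^2N\rceil$ and $\theta_j=2\pi j/N'$ for $1\le j\le N'$. Consider independent vectors $\hat v_j$ with laws $\mathcal N_c(0,S(\theta_j))$. Their inverse discrete Fourier transform has autocovariances $\sum_iR_{l+iN'}$, which differ from $R_l$ by $O(\rho^{N'-N})$ when $|l|<N$. By (\ref{tv}), its first $N$ terms are within $o(1)$ of $(v_1,\ldots,v_N)$ in total variation. The same holds for $S_\xi$, uniformly in typical $\xi$. It is thus enough to prove item 3 for the observations $\hat v_j$.

Let $\mathcal L_\xi$ be their likelihood ratio for $S_\xi$ against $S$. Let $\xi,\xi'$ be typical and put $q=\cJ(\xi\xi'^*)$. Since $\|\Delta_\xi\|$ and $\|\Delta_{\xi'}\|$ are less than $1$, a Gaussian integration and (\ref{overlap}) give
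$$
\ex_S(\mathcal L_\xi\mathcal L_{\xi'})=\prod_j\det(I-\Delta_\xi\Delta_{\xi'})(\theta_j)^{-1}=\prod_j\det(I-t^2qgq^*g)(\theta_j)^{-1}.
$$
Let $\mathcal D\subset\mathcal H$ be the convex set of the functions $q$ with Lipschitz constant at most $C$ and with $\|\beta^{-1/2}q\beta^{-1/2}\|\le\tau^{-1/2}$ for every $\theta$. The maps $Y\mapsto\cJ(Y)(\theta)$ are completely positive. Hence, for $C$ large enough, $\mathcal D$ contains $\cJ(\xi\xi'^*)$ for typical $\xi,\xi'$, and $\cJ(Q)$ for every contraction $Q$. On $\mathcal D$ we define
\begin{equation}\label{Psi}
\Psi(q)=-\int\log\det(I-t^2qgq^*g)=\sum_{j\ge1}\frac{t^{2j}}j\int\tr(qgq^*g)^j .
\end{equation}
By (\ref{tau}) the series converges geometrically. So $\Psi$ is bounded and Lipschitz on $\mathcal D$ for $\|\cdot\|_{\mathcal H}$, and its integrand is Lipschitz in $\theta$. It follows that $\ex_S(\mathcal L_\xi\mathcal L_{\xi'})\le Ce^{N'\Psi(q)}$.

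A likelihood ratio bounded in $L^2$ implies contiguity, and we have conditioned on an event of probability at least $1/C$. It therefore suffices to prove that, for independent standard Gaussian vectors $\xi$ and $\xi'$,
\begin{equation}\label{second}
\ex\big[e^{N'\Psi(q)}\,\mathbf 1_{\xi,\xi'\ \rm typical}\big]\le C .
\end{equation}

\subsection{A determinantal inequality.}

For a $D\times D$ matrix $Q$ with $\|Q\|<1$, put $\cI(Q)=-\frac1N\log\det(I-Q^*Q)$. This is the entropic cost of giving $\xi$ and $\xi'$ the cross-covariance $Q$. The next lemma shows that the gain $\Psi$ never compensates this cost.

\begin{lemma}\label{le:det}
If $\|Q\|<1$, then $\Psi(\cJ(Q))\le t^2\kappa\,\cI(Q)$.
\end{lemma}
{\bf Proof.} Fix $\theta$. By complete positivity, $\cJ(Y)(\theta)=V^*(Y\otimes I)V$ for a matrix $V$ with $V^*V=\beta(\theta)$. We omit the factor $\otimes I$ below. The Hermitian matrix $\Upsilon=tVgV^*$ has norm at most $t\chi\le1$. With $q=\cJ(Q)$, we have $t^{2j}\tr(qgq^*g)^j=\tr(Q\Upsilon Q^*\Upsilon)^j$.

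Let $X_1=(Q^*Q)^{1/2}$ and $X_2=(QQ^*)^{1/2}$. Then $Q=X_2^{1/2}OX_1^{1/2}$ with $O$ unitary. H\"older's inequality gives
$$
|\tr(Q\Upsilon Q^*\Upsilon)^j|\le\prod_{i=1}^2\|X_i^{1/2}\Upsilon X_i^{1/2}\|_{2j}^j\le\frac12\sum_{i=1}^2\|X_i^{1/2}\Upsilon X_i^{1/2}\|_{2j}^{2j}.
$$
For $X>0$, consider the function $z\mapsto X^{jz/2}\Upsilon X^{jz/2}$. Its spectral norm is at most $1$ on $\re z=0$, and its Frobenius norm is constant on $\re z=1$. The three lines theorem for Schatten norms, at $z=1/j$, gives
$$
\|X^{1/2}\Upsilon X^{1/2}\|_{2j}^{2j}\le\|X^{j/2}\Upsilon X^{j/2}\|_F^2=t^2\,\tr\big(\cJ(X^j)g\,\cJ(X^j)g\big)(\theta).
$$
This extends to $X\ge0$ by continuity. By (\ref{JMJ}), the integral of the right hand side is $t^2\langle X^j,\cF(X^j)\rangle$, which is at most $t^2\kappa\frac1N\tr X^{2j}$. The $j$-th term of (\ref{Psi}) is thus at most $t^2\kappa\frac1{jN}\tr(Q^*Q)^j$. Summing over $j$ proves the lemma. $\blacksquare$

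\subsection{Evaluation of the second moment.}

We split (\ref{second}) according to whether $\|q\|_{\mathcal H}\le\epsilon$, for a small constant $\epsilon$.

\medskip
{\bf Small overlaps.} If $q\in\mathcal D$ and $\|q\|_{\mathcal H}\le\epsilon$, the Lipschitz bound gives $\sup_\theta\|q\|\le C\epsilon^{2/3}$. By (\ref{Psi}),
$$
N'\Psi(q)\le N\langle q,\mathcal M_\epsilon q\rangle,\qquad\mathcal M_\epsilon=\frac{N'}N\big(t^2\mathcal M+C\epsilon^{4/3}\big).
$$
Given $\xi$, the function $\sqrt Nq$ is a circular Gaussian element of $\mathcal H$. Its covariance operator $\mathcal R_\xi$ satisfies
$$
\langle h,\mathcal R_\xi h\rangle=\frac1N\,\xi^*\cJ^*(h)\big(\cJ^*(h)\big)^*\xi ,
$$
so $\ex\mathcal R_\xi=\cJ\cJ^*$. For the Fourier basis $(h_i)$ of $\mathcal H$, the decay of the $R_l$ gives $\sum_i\|\cJ^*(h_i)\|^2\le C$. Hence $\tr\,\mathcal R_\xi\le C$ when $\|\xi\|^2\le2D$. Moreover, the squared Hilbert--Schmidt norm of $\mathcal R_\xi-\cJ\cJ^*$ has expectation $O(1/N)$, and we require it to be $o(1)$ for typical $\xi$.

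By the polar decomposition of $\cJ$ and (\ref{JMJ}), the operator $(\cJ\cJ^*)^{1/2}\mathcal M(\cJ\cJ^*)^{1/2}$ has norm $\kappa$. Thus $\mathcal N=\mathcal R_\xi^{1/2}\mathcal M_\epsilon\mathcal R_\xi^{1/2}$ has bounded trace norm, and its norm is at most $\tau+C\epsilon^{4/3}+o(1)$. We fix $\epsilon$ so that this is at most $(1+\tau)/2$. The conditional expectation of $e^{N\langle q,\mathcal M_\epsilon q\rangle}$ is then $\det(I-\mathcal N)^{-1}\le C$. So the small overlaps give a bounded contribution to (\ref{second}).

\medskip
{\bf Large overlaps.} Let $\mu\ge1$ and $\eta>0$ be constants. By the Arzel\`a--Ascoli theorem, the set $\{q\in\mathcal D:\|q\|_{\mathcal H}>\epsilon\}$ is covered by a bounded number of balls of radius $\eta$ centered in this set. Let $q_0$ be one of the centers. Let $Q$ attain
$$
\cI_0=\min_{\|Q\|<1}\Big\{\cI(Q)+\mu\|q_0-\cJ(Q)\|_{\mathcal H}^2\Big\}.
$$
The minimum exists because $\cI(Q)\to+\infty$ as $\|Q\|\to1$. Since $\cI(Q)\ge\langle Q,Q\rangle$ and $\cJ$ is bounded, we have $\cI_0\ge\epsilon^2/C$. Lemma \ref{le:det} and the Lipschitz property of $\Psi$ give, on the ball around $q_0$,
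\begin{equation}\label{gain}
\Psi(q)\le\tau\cI(Q)+C\|q_0-\cJ(Q)\|_{\mathcal H}+C\eta\le\tau\cI_0+\frac C\mu+C\eta .
\end{equation}
These constants $C$ do not depend on $\mu$ or $\eta$.

We bound the probability of the ball by a change of measure. The first order condition for $Q$ reads
$$
Y_0:=Q(I-Q^*Q)^{-1}=\mu\,\cJ^*(q_0-\cJ(Q)),
$$
so that $\|Y_0\|\le C\mu$. Consider the Gaussian law of $(\xi,\xi')$ with standard marginals and $\ex(\xi\xi'^*)=Q$. Its density with respect to the independent law is $e^{N\psi}$, where
$$
\psi=\cI(Q)-\frac1N\xi^*Y_0Q^*\xi-\frac1N\xi'^*Q^*Y_0\xi'+2\,\re\langle Y_0,\xi\xi'^*\rangle .
$$
For each center, we require of a typical vector that both quadratic forms be within $\eta$ of their common mean $\langle Y_0,Q\rangle$. If $\xi,\xi'$ are typical and $\|q-q_0\|_{\mathcal H}\le\eta$, we then have
$$
\psi\ge\cI(Q)+2\mu\,\re\langle q_0-\cJ(Q),\,q-\cJ(Q)\rangle-2\eta\ge\cI_0-\mu\eta^2-2\eta .
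$$
As $\ex e^{N\psi}=1$, this event has probability at most $e^{-N(\cI_0-\mu\eta^2-2\eta)}$. By (\ref{gain}), and since $N'\Psi=N\Psi+o(N)$, its contribution to (\ref{second}) is at most
$$
\exp\Big(-N\Big[(1-\tau)\frac{\epsilon^2}C-\frac C\mu-C\eta-\mu\eta^2-o(1)\Big]\Big).
$$
We choose $\mu$ large and then $\eta$ small, so that this tends to zero. The number of balls is bounded. This proves (\ref{second}) and completes the proof of Theorem \ref{th:converse}. $\blacksquare$

\end{document}
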